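\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\br}{{\bf r}}\newcommand{\bt}{{\bf t}}\newcommand{\bb}{{\bf b}}
\newcommand{\be}{{\bf e}}\newcommand{\bd}{{\bf d}}\newcommand{\by}{{\bf y}}
\newcommand{\bA}{{\bf A}}\newcommand{\bS}{{\bf S}}\newcommand{\bF}{{\bf F}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\im}{\operatorname{Im}}\newcommand{\re}{\operatorname{Re}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{THE MANAKOV SYSTEM AS A BINORMAL MOTION OF INTERACTING CURVES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find an explicit Euclidean invariant law of motion for two space curves which is equivalent to the Manakov system. Each curve moves along its binormal, at a rate fixed by its curvature, the two tangents and a chord joining the curves. The construction extends to any number of components. Closed curves stay closed, and their motion has a smooth continuation for all time. We also prove that no local law can produce the Manakov system through two Hasimoto transformations.
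\end{abstract}

\section{Introduction}

A curve $\br(s,u)$ with arclength $s$, curvature $\kappa$, torsion $\tau$ and binormal $\bb$ obeys the filament equation of da Rios \cite{daRios} if $\br_u=\kappa\bb$, where $u$ is time. Hasimoto \cite{Has} found that $\kappa\exp(i\int\tau\,ds)$ then solves the nonlinear Schr\"odinger equation. It is natural to ask for a similar description of the Manakov system \cite{Man} and of its $N$-component version,
\begin{equation}\label{M}
i\Psi_u+\Psi_{xx}+V\Psi=0,\qquad V=2g|\Psi|^2,\qquad \Psi\in\mathbb C^N .
\end{equation}
The real constant $g\neq0$ may have either sign.

Fordy and Kulish \cite{FK} related (\ref{M}) to a Hermitian symmetric space. Langer and Perline \cite{LP} realized it by one curve in the Lie algebra $su(N+1)$, with tangent confined to an adjoint orbit; see \cite{TU,AA,DDZ} for further work in this direction. Kostov, Dandoloff, Gerdjikov and Grahovski \cite{KDGG} proposed to read the case $N=2$ as two interacting curves in $\mathbb R^3$, with one Hasimoto transformation for each component. They obtained an extended da Rios system for the curvatures and torsions, together with its travelling waves. In their picture the $s$ and $u$ derivatives of the Frenet frames do not commute, and no velocity is assigned to the points of the curves. Myrzakul and Myrzakulov \cite{MM1,MM2} gave equations for $N$ unit tangent vectors which are equivalent to (\ref{M}). These equations contain a fixed external vector, and the corresponding equation for a position vector contains an antiderivative along the curve (\cite{MM2}, Eqs.~(3.11), (3.12)).

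Here we give a law for the positions themselves. Let $\br_1(s_1)$, $\br_2(s_2)$ be curves parametrized by arclength, with tangents $\bt_1,\bt_2$. Write $\br_2(s_2)-\br_1(s_1)=d\,\be$ with $d\ge0$, $|\be|=1$, and call the two points {\it conjugate} if $s_2-s_1=d$. Fix a constant $\ell>0$. The law is
\begin{equation}\label{two}
\br_{1,u}=\rho_1^2\,\kappa_1\bb_1,\qquad \br_{2,u}=\rho_2^2\,\kappa_2\bb_2,
\end{equation}
where, at conjugate points,
\begin{equation}\label{rho2}
\rho_1=d(\ell-gd)\frac{1-\bt_2\cdot\be}{1-\bt_1\cdot\bt_2},\qquad
\rho_2=d(\ell-gd)\frac{1-\bt_1\cdot\be}{1-\bt_1\cdot\bt_2}.
\end{equation}
It has no preferred direction and no integral term, it preserves arclength, and it applies to arbitrary curves in general position.

In Section 3 we prove that (\ref{two}) is equivalent to the Manakov system, and we obtain the corresponding law for every $N$. Section 4 solves the Cauchy problem for closed curves, and Section 5 contains exact solutions. Section 6 shows that the extended da Rios system of \cite{KDGG} is not induced by any local law, which is why a different transformation is used.

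\section{Preliminaries}

All functions are smooth, and $(x,u)$ ranges over a rectangle, possibly infinite. The product $\kappa\bb$ means $\bt\times\bt_s$, so that $\kappa$ may vanish.

\subsection{The Manakov model and its Darboux transformation}

Put $\lambda=\ell/2$. At one imaginary value of the spectral parameter the Lax pair of (\ref{M}) can be written, for $a\in\mathbb C$ and $w\in\mathbb C^N$, as
\begin{align}
w_x&=a\Psi, & a_x&=-\lambda a-g\Psi^\dagger w,\label{Lx}\\
w_u&=i(a\Psi_x-a_x\Psi), & a_u&=-i(a_{xx}+Va).\label{Lu}
\end{align}
A dot will denote the formal time derivative: it commutes with $\partial_x$, and $\dot\Psi,\dot w,\dot a$ are the expressions for $\Psi_u,w_u,a_u$ given by (\ref{M}) and (\ref{Lu}). The dot preserves (\ref{Lx}). Indeed $\dot w_x=\dot a\Psi+a\dot\Psi$, and if $w_x=a\Psi$, then $B=a_x+\lambda a+g\Psi^\dagger w$ satisfies $\dot B=-i(B_{xx}+VB)$. For a solution of (\ref{M}) the linear system (\ref{Lx}), (\ref{Lu}) is therefore compatible. It has a unique solution with a given value at one point.

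By a {\it triple} we mean a solution $(\Psi,a,w)$ of (\ref{Lx}) for which
\[
D=(|a|^2+g|w|^2)/\ell>0 .
\]
For a triple we set
\begin{equation}\label{defs}
h=\frac{|a|^2}{D}=\ell-g\frac{|w|^2}{D},\qquad \chi=\frac{\bar a w}{D},\qquad
\tilde\Psi=\Psi+\chi,\qquad \Delta=\frac{ww^\dagger}{D}.
\end{equation}
The map $\Psi\mapsto\tilde\Psi$ is the classical Darboux transformation \cite{MS,WF}. We derive the properties of it that we need. From (\ref{Lx}) we get $D_x=-|a|^2$, and hence
\begin{equation}\label{Dx}
\chi\chi^\dagger=h\Delta,\qquad \chi_x=h\tilde\Psi+\frac{\bar a_xw}{D},\qquad
\Delta_x=\tilde\Psi\tilde\Psi^\dagger-\Psi\Psi^\dagger .
\end{equation}
Using $gw^\dagger\Psi=-\bar a_x-\lambda\bar a$ and its $x$ derivative, we also get $\dot D=-2\im(\bar aa_x)$. Let $K(\Psi)=i\Psi_x\Psi^\dagger+{\rm h.c.}$, where h.c.\ is the Hermitian conjugate. Then
\begin{equation}\label{Du}
(\Psi\Psi^\dagger)^{\displaystyle\cdot}=K(\Psi)_x,\qquad
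\dot\Delta=K(\tilde\Psi)-K(\Psi),\qquad
(\tilde\Psi\tilde\Psi^\dagger)^{\displaystyle\cdot}=K(\tilde\Psi)_x .
\end{equation}
The first identity holds because $V$ is real. In the second, the right side is $i(\Psi_x\chi^\dagger+\chi_x\tilde\Psi^\dagger)+{\rm h.c.}$, and by (\ref{Dx}) both sides equal
\[
\frac{i(a\Psi_x-a_x\Psi)w^\dagger+{\rm h.c.}}{D}+2\im(\bar aa_x)\frac{ww^\dagger}{D^2}.
\]
The third follows from the first two and (\ref{Dx}).

\subsection{Spinors and curves}

Let $\bsig$ be the vector of Pauli matrices. For $\phi,\xi\in\mathbb C^2$ put
\[
\bS(\phi)=\phi^\dagger\bsig\phi,\quad \bF(\phi)=-2\im(\phi^\dagger\bsig\phi_x),\quad
J(\phi)=2\im(\phi^\dagger\phi_x),\quad [\phi,\xi]=\det(\phi,\xi).
\]
Then $|\bS(\phi)|=|\phi|^2$, $2\phi\phi^\dagger=|\phi|^2+\bS(\phi)\cdot\bsig$ and $2K(\phi)=-J(\phi)+\bF(\phi)\cdot\bsig$. The {\it direction} of $\phi\ne0$ is $\bt=\bS(\phi)/|\phi|^2$. It is characterized by $(\bt\cdot\bsig)\phi=\phi$. For distinct unit vectors we define
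\[
\bA(\bt,\be)=\frac{\bt\times\be}{1-\bt\cdot\be}.
\]
If $\phi,\xi$ have distinct directions $\bt,\be$, then for all $\by\in\mathbb R^3$
\begin{gather}
2\,|[\phi,\xi]|^2=|\phi|^2|\xi|^2(1-\bt\cdot\be),\label{S1}\\
\im\frac{[\phi,(\by\cdot\bsig)\xi]}{[\phi,\xi]}
=-\im\frac{[(\by\cdot\bsig)\phi,\xi]}{[\phi,\xi]}=\by\cdot\bA(\bt,\be).\label{S2}
\end{gather}
Formula (\ref{S1}) follows from $|[\phi,\xi]|^2=|\phi|^2|\xi|^2-|\phi^\dagger\xi|^2$. The first equality in (\ref{S2}) holds because $\by\cdot\bsig$ is traceless. For the second, note that the linear form $[(\by\cdot\bsig)\phi,\xi]/[\phi,\xi]$ takes the values $1$, $-1$, $-i(1+\bt\cdot\be)$ at $\by=\bt$, $\be$, $\bt\times\be$. The case $\be=-\bt$ follows by continuity.

Let $\rho=|\phi|^2>0$. Differentiating $(\bt\cdot\bsig)\phi=\phi$ we find
\begin{equation}\label{S3}
\phi_x=\frac{\rho_x+iJ}{2\rho}\,\phi+\frac12(\bt_x\cdot\bsig)\phi .
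\end{equation}
Hence a curve with $\br_x=\bS(\phi)$ has $ds=\rho\,dx$ and
\begin{equation}\label{S4}
\bF(\phi)=\rho\,\bt\times\bt_x-J\bt=\rho^2\kappa\bb-J\bt .
\end{equation}

The representation $\br_x=\bS(\phi)$ is known from the geometry of polygons and framed curves \cite{HK,Nee}. Formula (\ref{S4}) is the spin current of the hydrodynamic form of the Pauli equation \cite{Tak}, and binormal motion with a variable coefficient occurs for the inhomogeneous Heisenberg chain \cite{Bal}. The shape of one curve does not determine $\rho$, so it does not obey a closed equation. The new point below is that the curves of $\Psi$ and $\tilde\Psi$ together do.

\section{The binormal system is equivalent to the Manakov system}

\subsection{From triples to curves and back}

Let $N=2M$; odd $N$ is treated after Theorem 1. Take $N$ curves $\br_j(x)$, grouped in pairs $(2m-1,2m)$, and let $j'$ be the partner of $j$. Put
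\begin{equation}\label{chord}
\bd_m=\br_{2m}-\br_{2m-1}=d_m\be_m,\qquad d_m=|\bd_m|,\qquad h=\ell-g\sum_{m=1}^Md_m .
\end{equation}
The curves are {\it regular} at $x$ if all $\br_{j,x}\neq0$, all $d_m>0$, $h>0$, and for each $m$ the unit vectors $\bt_{2m-1},\bt_{2m},\be_m$ are pairwise distinct. Regular curves are {\it synchronized} if, for $j$ in the $m$-th pair,
\begin{equation}\label{rho}
|\br_{j,x}|=\rho_j:=h\,d_m\frac{1-\bt_{j'}\cdot\be_m}{1-\bt_j\cdot\bt_{j'}} .
\end{equation}
This restricts only the parametrization. Starting from a regular choice of one point on each curve, we achieve it by solving $ds_j/dx=\rho_j$. By (\ref{rho}),
\begin{equation}\label{sym}
\rho_j(1-\bt_j\cdot\be_m)=\rho_{j'}(1-\bt_{j'}\cdot\be_m),
\end{equation}
so synchronized curves satisfy $d_{m,x}=\be_m\cdot\bd_{m,x}=\rho_{2m}-\rho_{2m-1}$.

Split each vector in $\mathbb C^N$ into $M$ blocks in $\mathbb C^2$, marked by a superscript $(m)$. To a triple we attach spinors and curves by
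\begin{equation}\label{curves}
\phi_{2m-1}=\Psi^{(m)},\quad \phi_{2m}=\tilde\Psi^{(m)},\qquad
\br_{j,x}=\bS(\phi_j),\quad \bd_m=\frac{\bS(w^{(m)})}{D}.
\end{equation}
These equations are consistent by (\ref{Dx}), and they fix each pair up to a translation. The two definitions of $h$ agree, and $\bS(\chi^{(m)})=h\bd_m$. We write $W_m=[\phi_{2m-1},\phi_{2m}]$, $\bF_j=\bF(\phi_j)$ and $J_j=J(\phi_j)$. The diagonal blocks of (\ref{Du}) read
\begin{equation}\label{dots}
\begin{aligned}
\bS(\phi_j)^{\displaystyle\cdot}&=\bF_{j,x},&\qquad (|\phi_j|^2)^{\displaystyle\cdot}&=-J_{j,x},\\
\dot\bd_m&=\bF_{2m}-\bF_{2m-1},& \dot d_m&=J_{2m-1}-J_{2m}.
\end{aligned}
\end{equation}

\medskip\noindent{\bf Lemma 1.} {\it The curves of a triple are regular exactly where all $W_m\ne0$, and there they are synchronized. Conversely, any regular synchronized curves come from a triple. It is unique up to a constant phase on each block $(\Psi^{(m)},w^{(m)})$ and a nonzero constant factor on $(a,w)$. If the curves depend smoothly on $u$, the triple can be chosen so too.}

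\medskip\noindent{\it Proof.} We have $W_m=[\phi_{2m-1},\chi^{(m)}]=[\phi_{2m},\chi^{(m)}]$. So $W_m\neq0$ means that $\phi_{2m-1},\phi_{2m},\chi^{(m)}$ are nonzero and have pairwise distinct directions. This is regularity. Applying (\ref{S1}) to the three expressions for $W_m$ gives $|\phi_j|^2=\rho_j$.

Conversely, choose $\chi^{(m)}$ smoothly with $\bS(\chi^{(m)})=h\bd_m$. It is unique up to a phase function. Since $\bt_{2m-1}\ne\bt_{2m}$, there is a unique decomposition
\[
\chi^{(m)}=\phi_{2m}-\phi_{2m-1},\qquad (\bt_j\cdot\bsig)\phi_j=\phi_j .
\]
Both terms are nonzero, because $\be_m$ differs from both tangents. As before, (\ref{S1}) gives $|\phi_j|^2=\rho_j$, so $\bS(\phi_j)=\br_{j,x}$. Define
\[
\Psi^{(m)}=\phi_{2m-1},\qquad z=\chi/h,\qquad q=\lambda+g\Psi^\dagger z,\qquad y=z_x-\Psi-qz .
\]
Then $gh|z|^2=\ell-h$, and
\[
h_x=-g\sum_m(\rho_{2m}-\rho_{2m-1})=-g\bigl(2h\re\Psi^\dagger z+h^2|z|^2\bigr)=h^2-2h\re q .
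\]
In the $m$-th block we have $2hzz^\dagger=d_m+\bd_m\cdot\bsig$. Therefore, in that block,
\[
(hzz^\dagger)_x=\phi_{2m}\phi_{2m}^\dagger-\phi_{2m-1}\phi_{2m-1}^\dagger
=h(\Psi z^\dagger+z\Psi^\dagger)+h^2zz^\dagger .
\]
With the formula for $h_x$ this reduces to $y^{(m)}z^{(m)\dagger}+z^{(m)}y^{(m)\dagger}=0$. Hence $y^{(m)}=i\nu_mz^{(m)}$ with $\nu_m$ real. Multiply $\chi^{(m)}$, and so $\Psi^{(m)}$, by $\exp(-i\int\nu_m\,dx)$. This leaves $q$ unchanged and gives
\begin{equation}\label{Ric}
z_x=\Psi+qz .
\end{equation}
Now $a=\exp(-\int q\,dx)$ and $w=az$ satisfy (\ref{Lx}), with $D=|a|^2/h>0$, and (\ref{curves}) holds. Every triple with $a\ne0$ satisfies (\ref{Ric}) with $z=w/a$ and $q=-a_x/a$. So the only freedom lies in the constants of integration. \fin

The currents $J_j$ can also be read off from the curves. Put $\bA_m=\bA(\bt_{2m-1},\bt_{2m})$ and, for $j$ in the $m$-th pair,
\begin{equation}\label{v}
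v_j=(\bt_{2m-1}-\bt_{2m})_x\cdot\bA_m+\bt_{j',x}\cdot\bA(\be_m,\bt_{j'})-g\sum_{n=1}^M\bd_n\cdot\bA_n .
\end{equation}

\noindent{\bf Lemma 2.} {\it At regular points $J_j=\rho_jv_j$.}

\medskip\noindent{\it Proof.} Take the first pair and write $\chi,\be,W$ for $\chi^{(1)},\be_1,W_1$. By (\ref{Dx}), $(\phi_2-\phi_1)_x=h\phi_2-\bar q\chi$ with $q=-a_x/a$. Taking brackets with $\phi_2$ and $\phi_1$ gives
\[
[\phi_{1,x},\phi_2]=[\phi_{2,x},\phi_2]-\bar qW,\qquad
[\phi_1,\phi_{2,x}]=[\phi_1,\phi_{1,x}]+(h-\bar q)W .
\]
By (\ref{S3}),
\[
2[\phi_{2,x},\phi_2]=[(\bt_{2,x}\cdot\bsig)(\phi_1+\chi),\phi_2],\qquad
2[\phi_1,\phi_{1,x}]=[\phi_1,(\bt_{1,x}\cdot\bsig)(\phi_2-\chi)].
\]
Divide by $W$ and take twice the imaginary part, using (\ref{S2}) and (\ref{S3}):
\begin{align*}
J_1/\rho_1-\bt_{1,x}\cdot\bA_1&=\bt_{2,x}\cdot\bigl(\bA(\be,\bt_2)-\bA_1\bigr)+2\im q,\\
J_2/\rho_2+\bt_{2,x}\cdot\bA_1&=\bt_{1,x}\cdot\bigl(\bA(\be,\bt_1)+\bA_1\bigr)+2\im q .
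\end{align*}
Next apply (\ref{S2}) to $\phi_1,\phi_2$ with $\by=h\bd_1$, for which $\by\cdot\bsig=2\chi\chi^\dagger-|\chi|^2$. This gives $2\im(\phi_1^\dagger\chi)=-h\,\bd_1\cdot\bA_1$. The same holds for every pair. Since $q=\lambda+(g/h)\sum_n\phi_{2n-1}^\dagger\chi^{(n)}$, we get $2\im q=-g\sum_n\bd_n\cdot\bA_n$. \fin

\subsection{The law of motion for $N$ curves}

By (\ref{S4}) and Lemma 2, the equations $\br_{j,u}=\bF_j$ take the form
\begin{equation}\label{law}
\br_{j,u}=\rho_j^2\kappa_j\bb_j-\rho_jv_j\bt_j,\qquad j=1,\dots,N,
\end{equation}
where the time derivative is at fixed $x$. We call (\ref{law}) the {\it binormal system}. Its right side depends only on the positions and their first two derivatives at the same $x$, and it is invariant under proper Euclidean motions.

\medskip\noindent{\bf Theorem 1.} {\it Let $N$ be even.

(a) Let $(\Psi,a,w)$ solve (\ref{M}), (\ref{Lx}), (\ref{Lu}) with $D>0$. Then (\ref{curves}) and $\br_{j,u}=\bF_j$ define $N$ moving curves. Where all $W_m\neq0$ they are regular, synchronized and obey (\ref{law}).

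(b) Every regular synchronized solution of (\ref{law}) arises in this way. It determines $\Psi$ up to a constant phase on each block.

(c) Near any point where $\Psi\ne0$, every solution of (\ref{M}) comes from a regular solution of (\ref{law}), after a constant unitary transformation of $\mathbb C^N$.}

\medskip\noindent{\it Proof.} (a) The equations for $\br_j$ are compatible by (\ref{dots}). The rest is Lemmas 1 and 2.

(b) Lemma 1 gives a smooth family of triples, and (\ref{law}) says that $\br_{j,u}=\bF_j$. Let $\delta$ be $\partial_u$ minus the dot. It commutes with $\partial_x$ and preserves (\ref{Lx}), because both $\partial_u$ and the dot do. We must remove $\delta\Psi$, $\delta a$ and $\delta w$ using the freedom in Lemma 1.

By (\ref{dots}), $\delta\bS(\phi_j)=0$ and $\delta\bd_m=0$. Hence $\delta h=0$ and $\delta\bS(\chi^{(m)})=0$. For a nonzero spinor, $\delta\bS(\phi)=0$ means that $\delta\phi=i\omega\phi$ with $\omega$ real. This applies to $\phi_{2m-1}$, to $\phi_{2m}$ and to their difference. The first two are linearly independent, so the three factors have a common value $\omega_m(x,u)$. Thus
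\[
\delta\Psi^{(m)}=i\omega_m\Psi^{(m)},\qquad \delta z^{(m)}=i\omega_mz^{(m)},\qquad \delta q=0 .
\]
Applying $\delta$ to (\ref{Ric}) gives $\omega_{m,x}z^{(m)}=0$, so $\omega_m$ depends only on $u$. After multiplying the $m$-th blocks by $\exp(-i\int\omega_m\,du)$ we have $\delta\Psi=\delta z=0$. Finally $\delta q=0$ shows that $\delta a=f(u)a$. Multiplying $(a,w)$ by $\exp(-\int f\,du)$ gives $\delta a=\delta w=0$. Now (\ref{M}) and (\ref{Lu}) hold. A further phase depending on $u$ preserves (\ref{M}) only if it is constant.

(c) Make all blocks $\Psi^{(m)}$ nonzero at the given point. Prescribe there $a=1$ and a small $w$ with $[\Psi^{(m)},w^{(m)}]\neq0$ for all $m$, and apply (a). \fin

For odd $N$ we apply the theorem with $N+1$ components. The condition $\Psi_{N+1}=0$ is equivalent to $\bt_N=(0,0,1)$. In that case $\bF_N$ is parallel to $\bt_N$, so $\br_N$ is a straight line at rest. The other $N$ curves are subject only to regularity. The proof of (c) is unchanged, with a unitary transformation of the first $N$ components. Thus {\it for odd $N$ the system (\ref{M}) is equivalent to the motion of $N$ curves in the presence of one fixed straight line.}

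\subsection{Two curves}

For $N=2$ the parameter $x$ and the tangential terms can be eliminated. We drop the index $m$.

\medskip\noindent{\bf Theorem 2.} {\it Near regular conjugate points, two curves parametrized by arclength obey (\ref{two}), (\ref{rho2}) if and only if they come from a solution of the Manakov system as in Theorem 1(a), with}
\begin{equation}\label{arc}
ds_j=\rho_j\,dx-J_j\,du,\qquad s_2-s_1=d .
\end{equation}

\noindent{\it Proof.} For a solution of the Manakov system, (\ref{Dx}) and (\ref{dots}) show that the two forms in (\ref{arc}) are closed and that their difference is the differential of the function $d$. So (\ref{arc}) can be imposed. At fixed $s_j$ the velocity is $\bF_j+J_j\bt_j=\rho_j^2\kappa_j\bb_j$.

Conversely, assume (\ref{two}). Differentiating $s_2-s_1=d$ and using (\ref{sym}) gives $ds_2/ds_1=\rho_2/\rho_1$. So at each time the parameter defined by $dx=ds_1/\rho_1$ synchronizes the curves. Take the triples of Lemma 1 and define $\eta_j$ by $\eta_j\rho_j=s_{j,u}+J_j$. At fixed $x$ we then have $\br_{j,u}=\bF_j+\eta_j\rho_j\bt_j$. With $\delta$ as above, (\ref{dots}) gives
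\begin{gather*}
\delta\rho_j=(\eta_j\rho_j)_x,\qquad \delta\bt_j=\eta_j\bt_{j,x},\\
\delta\bd=\eta_2\rho_2\bt_2-\eta_1\rho_1\bt_1,\qquad \delta d=\eta_2\rho_2-\eta_1\rho_1 .
\end{gather*}
Since $\delta d=\be\cdot\delta\bd$, relation (\ref{sym}) forces $\eta_1=\eta_2=:\eta$. Hence $\delta$ acts as $\eta\partial_x$ on $\bt_1,\bt_2,\bd$, and therefore on their function $\rho_1$. Comparison with $\delta\rho_1=(\eta\rho_1)_x$ gives $\eta_x=0$. In the parameter $x+\int\eta\,du$ the curves obey $\br_{j,u}=\bF_j$ and $s_{j,u}=-J_j$, and Theorem 1(b) applies. \fin

The same proof works globally when $x$ ranges over all of $\mathbb R$.

\section{Closed curves}

Let $\br_1,\br_2$ be $L$-periodic curves parametrized by arclength. We call the pair regular if it is regular at all conjugate points. For fixed $s_1$ the function $s_2-s_1-|\br_2(s_2)-\br_1(s_1)|$ is nondecreasing and runs from $-\infty$ to $+\infty$. At a regular zero its derivative is $1-\bt_2\cdot\be>0$. So in a regular pair each point has exactly one conjugate, and conjugation is a diffeomorphism commuting with the shift by $L$.

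Regular pairs are abundant. Move the second curve by a rotation $R$ and a translation. The translation is determined by $(s_1,s_2,R,\be)$ if $s_1,s_2$ are to be conjugate with chord direction $\be$. These data form a manifold of dimension seven, and each of the conditions $\bt_1=\be$, $R\bt_2=\be$, $\bt_1=R\bt_2$ cuts out a submanifold of dimension five. The case $d=0$ depends on only four parameters $(s_1,R)$. The Euclidean group has dimension six, so almost every motion avoids all these cases. The remaining condition $gd<\ell$ is automatic for $g<0$, and holds for large $\ell$ if $g>0$.

\medskip\noindent{\bf Theorem 3.} {\it Let a regular pair of closed curves of length $L$ be given at $u=0$.

(a) The system (\ref{two}) has a unique regular $L$-periodic solution on a maximal open time interval containing $0$.

(b) As functions of $(x,u)$, the curves extend smoothly to $\mathbb R^2$. At all times they are closed, have length $L$ and satisfy $gd\le\ell$. They are regular and obey (\ref{law}) on an open dense subset of $\mathbb R^2$.

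(c) The regular solution conserves the integrals}
\[
\oint\frac{ds_1}{\rho_1},\qquad
\oint\frac{1-\bt_1\cdot\bt_2}{d\,(1-\bt_2\cdot\be)}\,ds_1,\qquad
\oint\Bigl(\frac{\rho_{1,s_1}^2+v_1^2+\rho_1^2\kappa_1^2}{4}-g\rho_1\Bigr)ds_1 .
\]

We use two known facts. First, (\ref{M}) has a unique global smooth solution for smooth periodic data. This follows in the standard way from the local theory in $H^1$, the conservation of mass and energy, and the Gagliardo--Nirenberg inequality. Second, let $\theta$ be a smooth solution of $i\theta_u+\theta_{xx}+V\theta=0$ on a circle, with $V(x,u)$ smooth. If $\theta$ vanishes on an open arc during a time interval, then it vanishes on the whole circle during that interval \cite{Isa,Lau}. A Galilean transformation extends both facts to functions that are periodic up to a constant phase.

\medskip\noindent{\it Proof.} The synchronized initial curves have period $P=\oint ds_1/\rho_1$ in $x$. By the uniqueness in Lemma 1 their triple satisfies
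\begin{equation}\label{Floq}
\Psi(x+P)=e^{i\beta}\Psi(x),\qquad (a,w)(x+P)=\mu\,(a,e^{i\beta}w)(x).
\end{equation}
Here $|\mu|<1$, because $D$ is positive and strictly decreasing. Solve (\ref{M}) for all $u$, and then (\ref{Lx}), (\ref{Lu}). By uniqueness (\ref{Floq}) persists, so
\[
(1-|\mu|^2)D(x,u)=\int_x^{x+P}|a(x',u)|^2dx' .
\]
If this vanished, $a(\cdot,u)$ would be identically zero. Then $w(\cdot,u)$ would be constant, hence zero by (\ref{Floq}). This is impossible for a nonzero solution of the linear system. So $D>0$ everywhere, and Theorem 1(a) gives smooth curves on $\mathbb R^2$ with $\ell-gd=h\geq0$.

Define $s_j$ by (\ref{arc}), with $|\phi_j|^2$ in place of $\rho_j$. The differentials of $\br_j$ and $s_j$ are periodic in $x$. Their increments over a period are therefore constant, equal to $0$ and $L$. The function $|W|$ is periodic and positive at $u=0$. While it stays positive, Theorem 2 gives a regular solution of (\ref{two}).

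Any other regular periodic solution comes from a solution of (\ref{M}) by Theorem 2. The latter satisfies (\ref{Floq}) with some smooth $P(u)$ and $\beta(u)$. Differentiating in $u$ and using (\ref{M}) gives $P'\Psi_x=i\beta'\Psi$. If $P'\ne0$, then $\bt_1$ is constant in $x$, which is impossible for a closed curve. So $P'=\beta'=0$. Uniqueness for (\ref{M}), (\ref{Lx}), (\ref{Lu}) and (\ref{arc}) now proves (a).

To finish (b), suppose that $W=\bar a[\Psi,w]/D$ vanishes on an open set. On a smaller rectangle one of the following holds.
\begin{itemize}
\item $\Psi\equiv0$.
\item $a\equiv0$. Then $w$ is a nonzero constant and $w^\dagger\Psi=0$.
\item $a$, $\Psi$, $w$ have no zeros and $\Psi$ is proportional to $w$. Then $w_x$, $\Psi_x$ and $w_u$ are proportional to $w$, so the line $\mathbb Cw$ is constant.
\end{itemize}
In each case $c^\dagger\Psi=0$ on a rectangle for a constant vector $c\neq0$. By unique continuation this holds for all $x$ at some time. Then $\br_{1,x}$ is a nonnegative multiple of a fixed vector, which is impossible for a closed curve of length $L>0$.

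The integrals in (c) are $P$, $\int_0^Ph\,dx=-\log|\mu|^2$ and, by (\ref{S3}), the energy $\int_0^P(|\Psi_x|^2-g|\Psi|^4)\,dx$. \fin

The curves $(s_j,\br_j)$ are null curves in Minkowski space, and conjugate points are joined by a light ray. In these terms the second integral has the form of the retarded part of the Fokker interaction in electrodynamics \cite{WhF}.

\section{Integration of the binormal system}

We take $N=2$ and $g>0$. In each example $\br_2=\br_1+\bS(w)/D$.

\medskip\noindent{\bf Example 1} (one soliton). Let $g=1$, $0<\eta<\lambda$, $c>0$, $\omega=\lambda^2-\eta^2$ and $f=\eta e^{-\lambda x}{\rm sech}\,\eta x$. Equations (\ref{M}), (\ref{Lx}), (\ref{Lu}) are solved by
\[
\Psi=(\eta e^{i\eta^2u}{\rm sech}\,\eta x,\,0),\quad
a=(\lambda+\eta\tanh\eta x)e^{-\lambda x-i\lambda^2u},\quad w=(-fe^{-i\omega u},\,c).
\]
Here $W$ has no zeros, $\br_1=(0,0,\eta\tanh\eta x)$, and
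\[
\br_2=\br_1+\frac{2\lambda\,(-2cf\cos\omega u,\ -2cf\sin\omega u,\ f^2-c^2)}
{c^2+(\lambda^2+\eta^2+2\lambda\eta\tanh\eta x)e^{-2\lambda x}} .
\]
Thus a plane arc of length $2\eta+2\lambda$ rotates about a segment at rest.

\medskip\noindent{\bf Example 2} (travelling waves). Up to a Galilean transformation, the waves studied in \cite{KDGG} are
\[
\Psi_j=f_j(x)e^{i\omega_ju},\qquad f_j''+Vf_j=\omega_jf_j,\qquad V=2g(f_1^2+f_2^2),
\]
with $f_j$ real and bounded. One formula gives a pair of curves for each of them. As in the method of Hermite polynomials used there, put
\[
R=1+g\sum_{j=1}^2\frac{f_j^2}{E-\omega_j},\qquad Q=\tfrac14R'^2-\tfrac12RR''+(E-V)R^2 .
\]
Each $f_j^2$ is annihilated by $\frac12\partial_x^3+2(V-\omega_j)\partial_x+V'$. It follows that $\frac12R'''+2(V-E)R'+V'R=0$, so $Q$ does not depend on $x$. For large $E$ we have $R>0$ and $Q=E+O(1)$. Hence for every large $\ell$ we can choose a large $E$ with $Q=\lambda^2$. Then $y=\sqrt R\,\exp(-\lambda\int dx/R)$ solves $y''+Vy=Ey$ and $Ry'=(R'/2-\lambda)y$. These two equations show that
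\[
a=ye^{-iEu},\qquad w_j=\frac{yf_j'-y'f_j}{\omega_j-E}\,e^{i(\omega_j-E)u}
\]
solve (\ref{Lx}), (\ref{Lu}). For $\omega_1\ne\omega_2$ the first curve is $\br_1=(X,Y,Z)$ with
\[
X+iY=\frac{2(f_1f_2'-f_1'f_2)}{\omega_2-\omega_1}\,e^{i(\omega_2-\omega_1)u},\qquad Z=\int(f_1^2-f_2^2)\,dx .
\]
Both curves lie in one plane, which rotates about the $Z$ axis.

In particular take $f_1=C_1{\rm sn}(x,k)$ and $f_2=C_2{\rm cn}(x,k)$, where
\[
g(C_2^2-C_1^2)=k^2,\qquad \omega_2=\omega_1+k^2=2gC_2^2-1 .
\]
Both curves close when $C_1^2\int{\rm sn}^2=C_2^2\int{\rm cn}^2$ over a period. Since $\int{\rm sn}^2>\int{\rm cn}^2$, this determines positive $C_1^2,C_2^2$ for each $k\in(0,1)$. The pair is regular for large $\ell$, because $|[\Psi,w]|/y=|C_1C_2|\,{\rm dn}(x,k)/E+O(E^{-3/2})$.

\medskip\noindent{\bf Example 3} (one ring overtakes another). Take $b,k>0$, $2gc^2=b^2+4k^2$ and $\lambda=2(b^2+k^2)/b$. The numbers $p_\pm=-b\pm ik$ satisfy $(p+\lambda)(p^2+k^2)+2gc^2p=0$. Therefore a solution is given by
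\begin{gather*}
\Psi=c\,(e^{ikx},e^{-ikx})\,e^{i(4gc^2-k^2)u},\qquad a_\pm=e^{p_\pm x-i(p_\pm^2+4gc^2)u},\\
a=a_++a_-,\qquad w=\sum_\pm a_\pm\Bigl(\frac{\Psi_1}{p_\pm+ik},\frac{\Psi_2}{p_\pm-ik}\Bigr).
\end{gather*}
Both curves have period $\pi/k$ in $x$. The first is the moving circle
\[
\br_1=\Bigl(\frac{c^2}{k}\sin2kx,\ \frac{c^2}{k}\cos2kx,\ -4kc^2u\Bigr).
\]
Since $|a_+/a_-|=e^{-4bku}$, one term dominates as $u\to\pm\infty$, and $h\to2b$. The second curve then tends to a coaxial circle of the same radius, displaced along the axis by $\pm4k^2/(gb)$. It starts ahead of the first ring, changes its shape, and ends behind it.

We have $[\Psi,w]=2ik\Psi_1\Psi_2\sum_\pm a_\pm/(p_\pm^2+k^2)$. For $u\neq0$ the two terms have different moduli, both here and in $a$, so the pair is regular. At $u=0$ the function $a=2e^{-bx}\cos kx$ has a zero. Thus regularity can be lost in finite time, and the continuation in Theorem 3(b) is needed.

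\section{The extended da Rios system has no local law of motion}

With $x=s$, the substitution $\Psi_j=\kappa_j\exp(i\int\tau_j\,ds)$ turns (\ref{M}) into the system of \cite{KDGG}, where $g=1/2$:
\begin{equation}\label{DR}
\kappa_{j,u}=-2\kappa_{j,s}\tau_j-\kappa_j\tau_{j,s},\qquad
\tau_{j,u}=\Bigl(\frac{\kappa_{j,ss}}{\kappa_j}-\tau_j^2+2g(\kappa_1^2+\kappa_2^2)\Bigr)_s .
\end{equation}
Consider arclength preserving laws, defined for all pairs of disjoint curves with positive curvature. Call such a law local if the velocities at $s$ are smooth functions of $s$, $u$ and finitely many derivatives of both curves at $s$, the positions included. No symmetry is assumed.

\medskip\noindent{\bf Proposition.} {\it No local law induces (\ref{DR}).}

\medskip\noindent{\it Proof.} The angular velocity $\boldsymbol\omega$ of a moving Frenet frame satisfies $\boldsymbol\omega_s=\tau_u\bt+\kappa_u\bb$. The law $\br_{1,u}=\kappa_1\bb_1$ induces (\ref{DR}) for $j=1$ with $\kappa_1^2/2$ in place of $2g(\kappa_1^2+\kappa_2^2)$ \cite{daRios,Has}. Suppose that a local law induces (\ref{DR}). Let ${\bf B}$ be the difference of the angular velocities of the first frame under the two laws. It is a local expression, and
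\[
{\bf B}_s=f_s\bt_1,\qquad f=(2g-\tfrac12)\kappa_1^2+2g\kappa_2^2 .
\]
Hence $f\br_{1,ss}=(f\bt_1-{\bf B})_s$. The integral of this expression over an interval depends only on the curves near the end points. Let $\hat\br_j$ agree with $\br_j$ outside a compact interval. Taking the alternating sum over the four pairs of curves, we get
\begin{equation}\label{mixed}
\int(\kappa_2^2-\hat\kappa_2^2)\,(\br_1-\hat\br_1)_{ss}\,ds=0 .
\end{equation}

Let $\br_1$ be the unit circle, parametrized by $s\in\mathbb R$. Let $\hat\br_1$ be the plane curve whose radius of curvature at tangent angle $\vartheta\in\mathbb R$ is $1+p(\vartheta)$. We take $p\not\equiv0$ small, compactly supported and orthogonal to $1,\cos\vartheta,\sin\vartheta$, so that the two curves agree outside a compact interval. Obtain $\br_2,\hat\br_2$ from them by a large translation and an arbitrary shift of $s$. Then (\ref{mixed}) says that the correlation of two nonzero compactly supported functions vanishes identically. This is impossible, because their Fourier transforms are nonzero entire functions. \fin

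\section{Conclusions}

The Manakov system, together with one solution of its linear problem, is equivalent to the binormal motion (\ref{two}) of two interacting curves in $\mathbb R^3$. The $N$-component system corresponds in the same way to $N$ curves, with one additional fixed line when $N$ is odd. For two closed curves the motion exists, is unique while it is regular, and continues smoothly for all time. The interaction (\ref{rho2}) is of geometric origin, and we do not claim that it follows from the Euler equations of a fluid.

\end{document}
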